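\documentclass{amsart}

\def \rr {\mathbb{R}}
\def \rn {\mathbb{R}^n}
\def \eps {\varepsilon}
\def \ue {u_\eps}
\DeclareMathOperator{\Weyl}{Weyl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]


\title[Sign-changing blow-up by minimization]{Sign-changing blow-up at a strict local minimizer of the Yamabe functional: a proof by minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Robert and V\'etois proved that a negative bubble can be attached to any strict local minimizer of the Yamabe functional, degenerate or not, when the dimension is at most nine or the manifold is locally conformally flat. We obtain these solutions from one constrained minimization. The proof uses no finite-dimensional reduction and no analyticity, and the equation is never linearized at the minimizer.
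\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Throughout, $(M,g)$ is a smooth closed Riemannian manifold of dimension $n\geq 3$, $\Delta_g:=-\mathrm{div}_g\nabla$, and $p:=\frac{2n}{n-2}$ is the critical exponent of the Sobolev space $H_1^2(M)$. We fix $h\in C^{0,\theta}(M)$, $0<\theta<1$, with $\Delta_g+h$ coercive, and we study the equation
\begin{equation}\label{eq:ue}
\Delta_g \ue+h\ue=|\ue|^{p-2-\eps}\ue\hbox{ in }M
\end{equation}
for small $\eps>0$. Let $u_0\in C^{2,\theta}(M)$ be a positive solution of the limiting equation
\begin{equation}\label{eq:u0}
\Delta_g u_0+hu_0=u_0^{p-1}\hbox{ in }M.
\end{equation}
A family of solutions $\ue\in C^{2,\theta}(M)$ of \eqref{eq:ue}, defined for all small $\eps>0$, is \emph{of type $(u_0-B)$} if $\ue-u_0+B_{\delta_\eps,x_\eps}\to 0$ in $H_1^2(M)$ for some points $x_\eps\in M$ and some positive numbers $\delta_\eps\to 0$. Here
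$$B_{\delta,x}(y):=\left(\frac{\sqrt{n(n-2)}\,\delta}{\delta^2+d_g(x,y)^2}\right)^{\frac{n-2}{2}}$$
is the bubble of center $x$ and scale $\delta$. The function $u_0$ is a critical point of
$$I_0(u):=\frac{\Vert u\Vert_h^2}{\Vert u\Vert_p^2},\hbox{ where }\Vert u\Vert_h^2:=\int_M\left(|\nabla u|_g^2+hu^2\right)dv_g.$$
It is a \emph{strict local minimizer} if $I_0(u)>I_0(u_0)$ for every $u\notin\rr u_0$ in some neighborhood of $u_0$ in $H_1^2(M)$. We write $R_g$ for the scalar curvature and $c_n:=\frac{n-2}{4(n-1)}$. The purpose of this article is to give a simpler proof of the following result.

\begin{thm}[Robert--V\'etois {\cite[Theorem 1.1]{RV}}]\label{th:1}
Suppose that $(M,g)$ has positive Yamabe invariant, that $h\equiv c_nR_g$, and that either $3\leq n\leq 9$ or $(M,g)$ is locally conformally flat. If a positive solution $u_0$ of \eqref{eq:u0} is a strict local minimizer of $I_0$, then \eqref{eq:ue} has a family of solutions of type $(u_0-B)$.
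\end{thm}

\noindent The case where the linearization of \eqref{eq:u0} at $u_0$ has no kernel was treated first, in Robert--V\'etois \cite{RVcpde}. To allow a kernel, the proof in \cite{RV} performs two Lyapunov--Schmidt reductions. The first produces an analytic manifold of approximate solutions, along which two power series are compared to all orders. The second attaches the bubble, by means of the general theorem of \cite{RVproc} and the expansions of \cite{RVcpde}.

\medskip\noindent We prove Theorem \ref{th:1} by minimizing the energy under Nehari constraints on $u^+$ and $u^-$, with $u^+$ confined to a small ball around $u_0$. A minimizer exists because \eqref{eq:ue} is subcritical. The point is to keep its positive part away from the boundary of the ball. This follows from two inequalities that do not involve $\eps$. If $m$ is the volume of $\{u<0\}$ and $S$ is the Euclidean Sobolev constant, then
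\begin{equation}\label{eq:two}
I_0(u^+)\geq I_0(u_0)+c\,m^{\frac{n-2}{n}}\quad\hbox{and}\quad I_0(u^-)\geq S-o\big(m^{\frac{n-2}{n}}\big)\hbox{ as }m\to0.
\end{equation}
So the negative part cannot gain as much as the positive part loses. The first inequality takes a few lines and is insensitive to degeneracy. The second does not involve $u_0$, and it is the only place where the geometric assumptions enter. The one quantitative result we quote for it is the Bianchi--Egnell inequality in $\rn$. Our argument does not provide the blow-up rate or the blow-up point. These are not part of the theorem, but the construction in \cite{RV} does give information on them.

\medskip\noindent Several ideas are borrowed. Minimization on the nodal Nehari set is due to Castro--Cossio--Neuberger \cite{CCN}, among others. Claim \ref{claim:sol} adapts the standard argument for it (see Bartsch--Weth--Willem \cite{BWW}), and Bartsch--Micheletti--Pistoia \cite{BMP} studied such minimizers for almost critical problems in Euclidean domains. Local variational methods replace nondegeneracy in del Pino--Felmer \cite{dPF} and Byeon--Jeanjean \cite{BJ}. For the first inequality in \eqref{eq:two}, we localize the completion of the square of Dolbeault--Jankowiak \cite{DJ}. The second is related to the sharp inequality of Li--Ricciardi \cite{LR}, which we do not use. Its proof contains the tail argument by which remainder terms of Brezis--Lieb type \cite{BL85} are deduced from stability (see Bianchi--Egnell \cite{BE} and Chen--Frank--Weth \cite{CFW}). Localization followed by the Bianchi--Egnell inequality is also how Chen--Ma \cite{CM} identify bubbles. Finally, when $u_0$ is a global minimizer, our energy level is the one studied for $\eps=0$ by Ammann--Humbert \cite{AH} and Premoselli--V\'etois \cite{PV}, who meet the same threshold $n=10$.

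\medskip\noindent The plan is the following. Section \ref{sec:further} states the other cases reached by the method, and Section \ref{sec:tools} lists the classical facts we use. Section \ref{sec:u0} proves the first inequality in \eqref{eq:two}. Section \ref{sec:min} carries out the minimization, assuming the second inequality, which is proved in Section \ref{sec:small}. Section \ref{sec:limit} treats the other cases and is not needed for Theorem \ref{th:1}.

\section{A further result}\label{sec:further}

Keeping track of the constants in \eqref{eq:two} gives the remaining cases of \cite[Theorem 2.1]{RV}.

\begin{thm}[Robert--V\'etois]\label{th:2}
Let $\Delta_g+h$ be coercive, and let the positive solution $u_0$ of \eqref{eq:u0} be a strict local minimizer of $I_0$. Then \eqref{eq:ue} has a family of solutions of type $(u_0-B)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $3\leq n\leq 5$;
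\item[(b)] $n=6$ and $c_6R_g-h<2u_0$ in $M$;
\item[(c)] $n=10$, $h\equiv c_{10}R_g$ and $\frac{5}{567}|\Weyl_g|_g^2<u_0$ in $M$.
\end{enumerate}
\end{thm}

\noindent The positive blowing-up solutions that \cite{RV} also constructs when $n=6$ are not considered here.

\section{Notation and classical tools}\label{sec:tools}

We set $u^\pm:=\max(\pm u,0)$ and write $|E|$ for the volume of $E\subset M$. We define
$$\mu:=I_0(u_0)\quad\hbox{and}\quad Q_t(u):=\Vert u\Vert_h^2-t\Vert u\Vert_p^2\hbox{ for }t>0.$$
By \eqref{eq:u0}, $\Vert u_0\Vert_h^2=\Vert u_0\Vert_p^p=\mu^{n/2}$. The letters $c,C$ stand for positive constants that may vary. For $u\in H_1^2(M)$ and a Lipschitz function $\beta$, expanding the squares gives the IMS localization formula
\begin{equation}\label{eq:IMS}
\Vert u\cos\beta\Vert_h^2+\Vert u\sin\beta\Vert_h^2=\Vert u\Vert_h^2+\int_M|\nabla\beta|_g^2u^2\,dv_g.
\end{equation}

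\subsection{The Green's function}
The manifold is connected. Otherwise, multiplying $u_0$ on one component by a positive constant $t\neq1$ would lower $I_0$, by H\"older's inequality. The Green's function $G$ of the coercive operator $\Delta_g+h$ therefore satisfies (see \cite[Appendix A]{DHR})
\begin{equation}\label{eq:green}
0<c\leq G(x,y)\leq C\,d_g(x,y)^{2-n}.
\end{equation}

\subsection{The Sobolev inequality}
For $\delta>0$ and $a\in\rn$, let $U_{\delta,a}$ be the function on $\rn$ defined like $B_{\delta,a}$, with the Euclidean distance. It solves $\Delta U=U^{p-1}$, and $\Vert\nabla U_{\delta,a}\Vert_2^2=\Vert U_{\delta,a}\Vert_p^p=S^{n/2}$, where $S$ is the largest constant such that
$$D(V):=\Vert\nabla V\Vert_2^2-S\Vert V\Vert_p^2\geq 0\hbox{ for all }V\in\dot H^1(\rn).$$
The Bianchi--Egnell inequality \cite{BE} states that every $V\in\dot H^1(\rn)$ can be written as
\begin{equation}\label{eq:BE}
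V=\alpha U_{\delta,a}+w\hbox{ with }\alpha\in\rr,\ \delta>0,\ a\in\rn\hbox{ and }\Vert\nabla w\Vert_2^2\leq C(n)D(V).
\end{equation}
We also use the lemma of Lions \cite[Lemma I.1]{Lions}, which is local and so holds on $M$. Suppose that $v_k\rightharpoonup0$ in $H_1^2(M)$, and that $|v_k|^pdv_g\rightharpoonup\nu$ and $|\nabla v_k|_g^2dv_g\rightharpoonup\lambda$ as measures. Then $\nu$ is purely atomic, and the masses $\nu_j$ of its atoms satisfy
\begin{equation}\label{eq:lions}
S\sum\nolimits_j\nu_j^{2/p}\leq\lambda(M).
\end{equation}

\subsection{Conformal normal coordinates}
By Lee--Parker \cite[Theorem 5.1]{LP}, for each $\xi\in M$ there is a metric $g_\xi=\Lambda_\xi^{p-2}g$, with $\Lambda_\xi(\xi)=1$ and $\nabla\Lambda_\xi(\xi)=0$, such that in $g_\xi$-normal coordinates $x$ at $\xi$,
\begin{equation}\label{eq:LP}
dv_{g_\xi}=(1+O(|x|^5))\,dx,\quad R_{g_\xi}=O(|x|^2),\quad \Delta_{g_\xi}R_{g_\xi}(\xi)=\tfrac16|\Weyl_g(\xi)|_g^2.
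\end{equation}
The last identity is used only in Section \ref{sec:limit}. The factor $\Lambda_\xi$ is built from finitely many derivatives of the curvature at $\xi$, so the size of the chart and all bounds are uniform in $\xi$. The symmetric matrix $g_\xi^{ij}-\delta^{ij}$ is $O(|x|^2)$, and it annihilates $x$ by Gauss's lemma. Hence
\begin{equation}\label{eq:gauss}
|\nabla V|_{g_\xi}^2=|\nabla V|^2+O(|x\wedge\nabla V|^2),\hbox{ where }|x\wedge z|^2=|x|^2|z|^2-(x\cdot z)^2.
\end{equation}
Since $g$ and $g_\xi$ agree to first order at $\xi$, the point with coordinates $x$ has $g$-normal coordinates $x+O(|x|^3)$.

\section{Behavior of $I_0$ near $u_0$}\label{sec:u0}

For $\eta>0$, we let $\mathcal N_\eta:=\{f\in H_1^2(M):\ f\geq0,\ \Vert f-u_0\Vert_h\leq\eta\}$. This set is convex and closed, hence weakly closed. Our first proposition measures what it costs to vanish on a set.

\begin{prop}\label{prop:hole}
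There is $c>0$ such that, for $\eta$ small,
$$Q_\mu(f)\geq c\,|\{f=0\}|^{2/p}\hbox{ for all }f\in\mathcal N_\eta.$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:hole}]
We compare $f$ with
\begin{equation}\label{def:phi}
\varphi:=\mu\Vert f\Vert_p^{2-p}(\Delta_g+h)^{-1}(f^{p-1}).
\end{equation}
The map $f\mapsto\varphi$ is continuous in $H_1^2(M)$ and fixes $u_0$. So $I_0(\varphi)\geq\mu$ if $\eta$ is small. Testing \eqref{def:phi} against $f$ and against $\varphi$, and using H\"older's inequality, we find
$$(\varphi,f)_h=\mu\Vert f\Vert_p^2\quad\hbox{and}\quad\Vert\varphi\Vert_h^2\leq\mu\Vert f\Vert_p\Vert\varphi\Vert_p\leq\sqrt\mu\,\Vert f\Vert_p\Vert\varphi\Vert_h.$$
Thus $\Vert\varphi\Vert_h^2\leq\mu\Vert f\Vert_p^2$, and expanding the square gives
\begin{equation}\label{eq:square}
\Vert\varphi-f\Vert_h^2\leq Q_\mu(f).
\end{equation}
By \eqref{eq:green}, $\varphi\geq c\int_Mf^{p-1}dv_g$, which is bounded away from zero when $\eta$ is small. Therefore $\Vert\varphi-f\Vert_p\geq c\,|\{f=0\}|^{1/p}$, and the Sobolev embedding concludes the proof.
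\end{proof}

\noindent The strictness of the minimum is used only in the next proposition.

\begin{prop}\label{prop:compact}
Let $\eta$ be small. If $f_k\in\mathcal N_\eta$, $I_0(f_k)\to\mu$ and $\Vert f_k\Vert_h\to\Vert u_0\Vert_h$, then $f_k\to u_0$ in $H_1^2(M)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
It suffices to argue along a subsequence, so we may assume that $f_k\to f\in\mathcal N_\eta$ weakly and almost everywhere. Let $z_k:=f_k-f$. Then $\Vert z_k\Vert_h\leq2\eta$ and $\Vert f_k\Vert_h^2=\Vert f\Vert_h^2+\Vert z_k\Vert_h^2+o(1)$. The Brezis--Lieb lemma \cite{BL83} gives $\Vert f_k\Vert_p^p=\Vert f\Vert_p^p+\Vert z_k\Vert_p^p+o(1)$. Since $\Vert f\Vert_p\geq\frac12\Vert u_0\Vert_p$, concavity gives $\Vert f_k\Vert_p^2\leq\Vert f\Vert_p^2+C\Vert z_k\Vert_h^p+o(1)$, with $C$ independent of $\eta$. Hence
$$o(1)=Q_\mu(f_k)\geq Q_\mu(f)+(1-C\eta^{p-2})\Vert z_k\Vert_h^2+o(1).$$
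As $Q_\mu(f)\geq0$, we get $z_k\to0$ and $Q_\mu(f)=0$. By strictness, $f$ is a multiple of $u_0$. It is nonnegative and has the same norm, so $f=u_0$.
\end{proof}

\section{Reduction of the problem to functions with small support}\label{sec:min}

In this section we deduce Theorem \ref{th:1} from the following statement, whose proof is postponed to Section \ref{sec:small}.

\begin{thm}\label{th:small}
Let $v_k\in H_1^2(M)$ be nonnegative functions such that
$$\Vert v_k\Vert_p^p=S^{n/2},\quad m_k:=|\{v_k>0\}|\to0\quad\hbox{and}\quad\limsup I_0(v_k)\leq S.$$
\begin{enumerate}
\item[(i)] We have $\inf_{\delta>0,\,x\in M}\left(\delta+\Vert v_k-B_{\delta,x}\Vert_h\right)\to0$.
\item[(ii)] If $h\equiv c_nR_g$, and if $n\leq9$ or $(M,g)$ is locally conformally flat, then $\liminf m_k^{-2/p}Q_S(v_k)\geq0$.
\end{enumerate}
\end{thm}

\noindent We first combine part (ii) with Proposition \ref{prop:hole}.

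\begin{prop}\label{prop:compare}
Under the assumptions of Theorem \ref{th:1}, there are $\eta>0$ and $\kappa\in(0,1)$ such that
\begin{equation}\label{eq:compare}
S^{n/2}-I_0(u^-)^{n/2}\leq\kappa\big(I_0(u^+)^{n/2}-\mu^{n/2}\big)
\end{equation}
for all $u\in H_1^2(M)$ with $u^+\in\mathcal N_\eta$ and $u^-\neq0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Otherwise, some $u_k$ violates \eqref{eq:compare} for $\eta=\frac1k$ and $\kappa=1-\frac1k$. Let $f_k:=u_k^+$, let $v_k$ be the positive multiple of $u_k^-$ with $\Vert v_k\Vert_p^p=S^{n/2}$, and let $m_k:=|\{v_k>0\}|$. Then $f_k\to u_0$. For large $k$ we have $I_0(v_k)<S$ and, by Proposition \ref{prop:hole},
\begin{equation}\label{eq:contr1}
0<c\,m_k^{2/p}\leq Q_\mu(f_k)\to0.
\end{equation}
So Theorem \ref{th:small} applies to $(v_k)$. By convexity of $t\mapsto t^{n/2}$,
$$S^{n/2}-I_0(v_k)^{n/2}\leq-\tfrac n2Q_S(v_k)\quad\hbox{and}\quad I_0(f_k)^{n/2}-\mu^{n/2}\geq\left(\tfrac n2+o(1)\right)Q_\mu(f_k).$$
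The failure of \eqref{eq:compare} thus implies
\begin{equation}\label{eq:contr2}
Q_S(v_k)+(1+o(1))Q_\mu(f_k)\leq0.
\end{equation}
Together, \eqref{eq:contr1} and \eqref{eq:contr2} contradict Theorem \ref{th:small}(ii).
\end{proof}

\noindent We now fix $\eta$ so small that Propositions \ref{prop:hole}, \ref{prop:compact} and \ref{prop:compare} all apply. With $q:=p-\eps>2$, we define
$$X_\eps:=\left\{u\in H_1^2(M):\ u^+\in\mathcal N_\eta\hbox{ and }0<\Vert u^\pm\Vert_h^2\leq\Vert u^\pm\Vert_q^q\right\},\qquad E_\eps:=\inf_{u\in X_\eps}\Vert u\Vert_h^2.$$

\begin{claim}\label{claim:exist}
For $\eps$ small, $E_\eps$ is attained at some $\ue\in X_\eps$. Moreover, $\limsup_{\eps\to0}E_\eps\leq\mu^{n/2}+S^{n/2}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:exist}]
For $w\neq0$, let $P_\eps w$ be the positive multiple of $w$ with $\Vert P_\eps w\Vert_h^2=\Vert P_\eps w\Vert_q^q$. It depends continuously on $w$ and on $\eps\geq0$. Also $P_0u_0=u_0$ and $\Vert P_0w\Vert_h^2=I_0(w)^{n/2}$.

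Points have zero capacity, so there are functions $f\geq0$ arbitrarily close to $u_0$ in $H_1^2(M)$ that vanish on some ball. By shrinking Euclidean test functions, we find $v\geq0$ supported in that ball with $I_0(v)$ arbitrarily close to $S$. For such fixed $f$ and $v$, the function $P_\eps f-P_\eps v$ lies in $X_\eps$ when $\eps$ is small, and its squared norm tends to $I_0(f)^{n/2}+I_0(v)^{n/2}$. This proves the upper bound.

For fixed $\eps$, take a minimizing sequence $u_j\rightharpoonup u$. Since $q<p$, we have $u_j^\pm\to u^\pm$ strongly in $L^q(M)$ and weakly in $H_1^2(M)$. The inequalities $c\Vert u_j^\pm\Vert_q^2\leq\Vert u_j^\pm\Vert_h^2\leq\Vert u_j^\pm\Vert_q^q$ show that $u^\pm\neq0$. By weak lower semicontinuity, $u$ belongs to $X_\eps$ and is a minimizer.
\end{proof}

\begin{claim}\label{claim:asympt}
As $\eps\to0$, we have $\ue^+\to u_0$ and $\ue^--B_{\delta_\eps,x_\eps}\to0$ in $H_1^2(M)$, for some $x_\eps\in M$ and $\delta_\eps\to0$.
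\end{claim}

\begin{proof}[Proof of Claim \ref{claim:asympt}]
By H\"older's inequality, $\Vert\ue^\pm\Vert_h^2\leq|M|^{\eps/p}\Vert\ue^\pm\Vert_p^q$. Hence $I_0(\ue^\pm)\leq(1+o(1))\Vert\ue^\pm\Vert_h^{2-4/q}$. Since the norms are bounded, this gives
$$I_0(\ue^\pm)^{n/2}\leq\Vert\ue^\pm\Vert_h^2+o(1).$$
Using \eqref{eq:compare} and Claim \ref{claim:exist}, we obtain
\begin{align*}
\mu^{n/2}+S^{n/2}+(1-\kappa)\big(I_0(\ue^+)^{n/2}-\mu^{n/2}\big)&\leq I_0(\ue^+)^{n/2}+I_0(\ue^-)^{n/2}\\
&\leq\Vert\ue^+\Vert_h^2+\Vert\ue^-\Vert_h^2+o(1)\\
&\leq\mu^{n/2}+S^{n/2}+o(1).
\end{align*}
As $I_0(\ue^+)\geq\mu$, all these inequalities are equalities in the limit. So
$$I_0(\ue^+)\to\mu,\quad I_0(\ue^-)\to S,\quad\Vert\ue^+\Vert_h^2\to\mu^{n/2},\quad\Vert\ue^-\Vert_h^2\to S^{n/2}.$$
Proposition \ref{prop:compact} gives $\ue^+\to u_0$, and Proposition \ref{prop:hole} gives $|\{\ue^->0\}|\to0$. Since $\Vert\ue^-\Vert_p^p\to S^{n/2}$, Theorem \ref{th:small}(i) applies to $(1+o(1))\ue^-$ along every sequence $\eps\to0$. This provides $\delta_\eps$ and $x_\eps$.
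\end{proof}

\begin{claim}\label{claim:sol}
For $\eps$ small, $\ue$ belongs to $C^{2,\theta}(M)$ and solves \eqref{eq:ue}.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:sol}]
Write $u:=\ue$ and $N(w):=\Vert w\Vert_h^2-\Vert w\Vert_q^q$. By Claim \ref{claim:asympt}, $\Vert u^+-u_0\Vert_h<\eta$ for $\eps$ small. It follows that $N(u^\pm)=0$, for otherwise we could multiply $u^+$ or $u^-$ by a number slightly less than $1$ and stay in $X_\eps$. Let
$$J(w):=\tfrac12\Vert w\Vert_h^2-\tfrac1q\Vert w\Vert_q^q.$$
Then $J(su^+-tu^-)\leq J(u)=(\frac12-\frac1q)E_\eps$ for all $s,t>0$.

Suppose that $J'(u)\psi<0$ for some $\psi\in H_1^2(M)$, and put $w:=su^+-tu^-+\tau\psi$. The maps $w\mapsto w^\pm$ are continuous in $H_1^2(M)$. So there is $b\in(0,1)$ such that
$$J'(w)\psi<0,\quad w^+\in\mathcal N_\eta\quad\hbox{and}\quad w^\pm\neq0\quad\hbox{whenever }|s-1|,|t-1|,|\tau|\leq b.$$
For $\tau=0$, the quantity $N(w^+)=(s^2-s^q)\Vert u^+\Vert_h^2$ is positive at $s=1-b$ and negative at $s=1+b$. The same is true of $N(w^-)$ with respect to $t$. These signs persist on the sides of the square $[1-b,1+b]^2$ for a small $\tau>0$. The Poincar\'e--Miranda theorem then gives $(s,t)$ in the square with $N(w^+)=N(w^-)=0$. This $w$ lies in $X_\eps$, and
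$$\left(\tfrac12-\tfrac1q\right)\Vert w\Vert_h^2=J(w)<J(su^+-tu^-)\leq\left(\tfrac12-\tfrac1q\right)E_\eps,$$
a contradiction. Hence $J'(u)=0$, and $u\in C^{2,\theta}(M)$ by elliptic regularity.
\end{proof}

\noindent Claims \ref{claim:asympt} and \ref{claim:sol} give Theorem \ref{th:1}. It remains to establish Theorem \ref{th:small}.

\section{The Sobolev inequality for functions with small support}\label{sec:small}

We prove Theorem \ref{th:small} in three steps. We cut $v_k$ off to a small ball, compare it with a Euclidean bubble, and absorb the errors due to the metric. For both (i) and (ii), it is enough to argue along a subsequence.

Since $\Vert v_k\Vert_2\leq m_k^{1/n}\Vert v_k\Vert_p$, we have $v_k\to0$ in $L^2(M)$ and weakly in $H_1^2(M)$. In \eqref{eq:lions}, we then have $\lambda(M)\leq S(\sum_j\nu_j)^{2/p}$, so there is only one atom. Thus $v_k^p\,dv_g$ concentrates at a single point $\xi_0$.

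From now on we drop the index $k$. All estimates are for a small fixed radius $\rho>0$ and for $k$ large depending on $\rho$. The constants $c$, $C$ and those in $O(\cdot)$ are independent of $k$ and $\rho$, while $o(\cdot)$ refers to $k\to\infty$ with $\rho$ fixed.

Choose a smooth $\chi:M\to[0,1]$ that equals $0$ where $d_g(\xi_0,\cdot)\leq\rho/2$ and equals $1$ where $d_g(\xi_0,\cdot)\geq\rho$. We set
$$\beta:=\tfrac\pi2\chi^n,\qquad v':=v\cos\beta,\qquad v'':=v\sin\beta.$$

\begin{claim}\label{claim:cut}
We have $\Vert v'\Vert_p^p\to S^{n/2}$ and $Q_S(v)\geq Q_S(v')+\frac12\Vert v''\Vert_h^2-o(m)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:cut}]
Since $\sin\beta\geq\chi^n$, we have $|\nabla\beta|_g^2\leq C_\rho(\sin\beta)^{2-2/n}$, where $C_\rho$ may depend on $\rho$. The inequalities of H\"older, Sobolev and Young give
$$\int_M|\nabla\beta|_g^2v^2dv_g\leq C_\rho\,m^{2/n}\Vert v''\Vert_p^{2-2/n}\Vert v\Vert_p^{2/n}\leq\tfrac14\Vert v''\Vert_h^2+C_\rho\,m^2.$$
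Next, $1-\cos^p\beta\leq\frac p2\sin^2\beta$, and $v\to0$ in $L^p(\{\chi>0\})$. Therefore
$$0\leq\Vert v\Vert_p^p-\Vert v'\Vert_p^p\leq\frac p2\int_{\{\chi>0\}}v^{p-2}(v'')^2dv_g=o(\Vert v''\Vert_p^2).$$
So $\Vert v'\Vert_p^p\to S^{n/2}$ and $\Vert v\Vert_p^2=\Vert v'\Vert_p^2+o(\Vert v''\Vert_h^2)$. The claim follows from \eqref{eq:IMS}.
\end{proof}

\noindent In particular $Q_S(v')\leq o(1)$ and $\Vert v'\Vert_h\leq C$. We center our coordinates at a Riemannian center of mass (see Karcher \cite{Karcher}), that is, at a point $\xi\in M$ minimizing $\int_Md_g(\xi,y)^2v'(y)^pdv_g(y)$. Comparison with $\xi_0$ shows that $d_g(\xi,\xi_0)\leq2\rho$, and differentiation gives
\begin{equation}\label{eq:karcher}
\int_M(\exp_\xi^g)^{-1}(y)\,v'(y)^p\,dv_g(y)=0.
\end{equation}
Let $V$ be the function $v'/\Lambda_\xi$, read in the conformal normal coordinates at $\xi$ and extended by zero to $\rn$. It is supported in $\{|x|<4\rho\}$, and $\Vert\nabla V\Vert_2\leq C$. Integrals written without a measure are Euclidean. We set
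$$D:=D(V),\quad A:=\int\left(|x|^4|\nabla V|^2+|x|^2V^2\right),\quad h_\xi:=c_nR_{g_\xi}+\Lambda_\xi^{2-p}(h-c_nR_g).$$
Conformal invariance gives
$$(v')^pdv_g=V^pdv_{g_\xi}\quad\hbox{and}\quad\Vert v'\Vert_h^2=\int\big(|\nabla V|_{g_\xi}^2+h_\xi V^2\big)\,dv_{g_\xi}.$$
By the inequalities of H\"older and Sobolev, $\int|x|^4V^p\leq C\Vert\,|x|^2V\Vert_p^2\leq CA$. Hence \eqref{eq:LP} and \eqref{eq:gauss} give $\Vert V\Vert_p^p=\Vert v'\Vert_p^p+O(\rho A)$ and
\begin{equation}\label{eq:chart}
Q_S(v')\geq D+\int h_\xi V^2-C\int|x\wedge\nabla V|^2-C\rho A,
\end{equation}
while \eqref{eq:karcher} gives
\begin{equation}\label{eq:center}
\Big|\int xV^p\Big|\leq C\int|x|^3V^p\leq C\rho A^{1/2}.
\end{equation}
The last three terms in \eqref{eq:chart} are $O(\rho^2)$, so $D\leq C\rho^2$. We decompose $V=\alpha U+w$ as in \eqref{eq:BE}, with $U:=U_{\delta,a}$. Then
\begin{equation}\label{eq:w}
\Vert w\Vert_p^2+\Vert\nabla w\Vert_2^2\leq CD\leq C\rho^2.
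\end{equation}
Since $V\geq0$ and $\Vert V\Vert_p^p=S^{n/2}+O(\rho)$, it follows that $\alpha=1+O(\rho)$.

\begin{claim}\label{claim:tail}
We have $|a|<4\rho$ and $\delta^{n-2}\leq Cm^{2/p}D$. In particular, $\delta\to0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:tail}]
Where $V$ vanishes, $w=-\alpha U$. So \eqref{eq:w} gives
$$\int_{\{V=0\}}U^p\leq CD^{p/2}\leq C\rho^p.$$
If $|a|\geq4\rho$, then $V$ vanishes on a half-space whose boundary contains $a$. The integral is then at least $\frac12S^{n/2}$, which is impossible for $\rho$ small.

The set $\{V>0\}$ has the measure of a ball of radius $r\leq Cm^{1/n}$. Since $U$ is a decreasing function of $|x-a|$,
$$\int_{\{V=0\}}U^p\geq\int_{\{|x-a|>r\}}U^p\geq c\min(1,\delta/r)^n.$$
For $\rho$ small, this forces $\delta\leq r$, and then $(\delta/r)^{n-2}\leq CD$.
\end{proof}

\noindent The ball $\Omega:=\{|x-a|<8\rho\}$ thus contains the support of $V$, and $|x|\leq12\rho$ on it. For $0\leq s\leq n-2$, we have
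\begin{equation}\label{eq:U}
U(x)^2\leq C\delta^s|x-a|^{2-n-s}.
\end{equation}
Consequently,
\begin{equation}\label{eq:sigma}
\sigma:=\int_\Omega|x-a|^2U^2=O(\delta^s)\hbox{ for each fixed }s\hbox{ with }0<s<\min(4,n-2).
\end{equation}

\begin{claim}\label{claim:absorb}
We have $|a|^2\leq C\rho^2(D+\sigma)$, $A\leq C(D+\sigma)$, and
\begin{equation}\label{eq:absorb}
Q_S(v')\geq D+\int h_\xi V^2-C\rho(D+\sigma).
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:absorb}]
By symmetry, $\int_\Omega(x-a)U^p=0$. Hence
$$a\int V^p=\int xV^p-\int_\Omega(x-a)\big(V^p-(\alpha U)^p\big).$$
The last integral is $O(\rho\Vert w\Vert_p)$. So \eqref{eq:center} and \eqref{eq:w} give $|a|^2\leq C\rho^2(A+D)$. On the other hand, we insert $V=\alpha U+w$ in $A$, and use $|x|\leq|x-a|+|a|$ and $|x-a||\nabla U|\leq(n-2)U$ on $\Omega$. This gives $A\leq C(\sigma+|a|^2+D)$. For $\rho$ small, these two inequalities imply the first two assertions.

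Finally, $U$ is radial about $a$, so $x\wedge\nabla V=\alpha\,a\wedge\nabla U+x\wedge\nabla w$. Integrating over $\Omega$, we get
$$\int|x\wedge\nabla V|^2\leq C(|a|^2+\rho^2D)\leq C\rho^2(D+\sigma).$$
Now \eqref{eq:absorb} follows from \eqref{eq:chart}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:small}, part (i)]
We have $Q_S(v)\leq o(1)$, $\int V^2\to0$ and $\sigma\to0$. Claims \ref{claim:cut} and \ref{claim:absorb} therefore show that $\Vert v''\Vert_h\to0$ and $D\to0$. It follows that $v-v'=v''\tan(\beta/2)\to0$ in $H_1^2(M)$. It also follows that $\Vert\nabla w\Vert_2$, $a$ and $A$ tend to $0$, and then that $\alpha\to1$.

Let $B$ be the bubble of scale $\delta$ centered at the point with coordinates $a$. We rescale by $x=a+\delta z$, multiplying functions by $\delta^{(n-2)/2}$. Since $a\to0$ and $\delta\to0$, the metric $\delta^{-2}g$ tends to the Euclidean one and $\Lambda_\xi$ tends to $1$, smoothly on bounded sets. So both $v'$ and $B$ tend to $U_{1,0}$ in $H^1(\{|z|<L\})$ for every $L$. Their Dirichlet integrals over $M$ are at most $S^{n/2}+o(1)=\Vert\nabla U_{1,0}\Vert_2^2+o(1)$. The parts of these integrals outside $\{|z|<L\}$ are therefore small when $L$ is large. Hence $\Vert\nabla(v'-B)\Vert_2\to0$. As $v'$ and $B$ tend to $0$ in $L^2(M)$, part (i) follows.
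\end{proof}

\begin{proof}[Proof of Theorem \ref{th:small}, part (ii)]
By Claim \ref{claim:cut}, it is enough to show that $Q_S(v')\geq-o(m^{2/p})$.

If $(M,g)$ is locally conformally flat, then $v'$ is supported in a conformally flat chart. Conformal invariance and the Euclidean Sobolev inequality give $Q_S(v')\geq0$.

If $n\leq9$, then $\frac{n-2}{2}<\min(4,n-2)$. So \eqref{eq:sigma} and Claim \ref{claim:tail} give
$$\sigma=o\big(\delta^{\frac{n-2}{2}}\big)=o\big(m^{1/p}D^{1/2}\big).$$
Since $h\equiv c_nR_g$, we have $h_\xi=O(|x|^2)$ by \eqref{eq:LP}, and so
$$\int|h_\xi|V^2\leq C\int_\Omega|x|^2(U^2+w^2)\leq C(\sigma+|a|^2+\rho^2D)\leq C(\sigma+\rho^2D).$$
For $\rho$ small, \eqref{eq:absorb} and Young's inequality now give
$$Q_S(v')\geq\tfrac12D-o\big(m^{1/p}D^{1/2}\big)\geq-o\big(m^{2/p}\big).$$
This completes the proof of Theorem \ref{th:small}, and with it the proof of Theorem \ref{th:1}.
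\end{proof}

\section{Other potentials and the dimensions $6$ and $10$}\label{sec:limit}

We now prove Theorem \ref{th:2}. In Section \ref{sec:min}, the assumptions on $n$, $g$ and $h$, other than coercivity, served only to rule out sequences $(f_k)$, $(v_k)$ satisfying \eqref{eq:contr1} and \eqref{eq:contr2}. So we consider such sequences, with $f_k\to u_0$ and $f_kv_k=0$, and we keep the notation of Section \ref{sec:small}. We write $\omega$ for any quantity such that $\lim_{\rho\to0}\limsup_{k\to\infty}|\omega|=0$, and we set
$$T:=\int_{\rn}U^{p-1}=\delta^{\frac{n-2}{2}}\int_{\rn}U_{1,0}^{p-1}.$$
Let $\Gamma$ be the function $0$ in case (a), $c_6R_g-h$ in case (b), and $\frac{10}{567}|\Weyl_g|_g^2$ in case (c). In each case $\Gamma<2u_0$. The next two claims thus contradict each other, which proves Theorem \ref{th:2}.

\begin{claim}\label{claim:upper}
We have $D+Q_\mu(f)\leq(\Gamma(\xi_0)+\omega)T$.
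\end{claim}

\begin{proof}[Proof of Claim \ref{claim:upper}]
We have $|V^2-U^2|\leq C\rho U^2+C\rho^{-1}w^2$ and $\int_\Omega w^2\leq C\rho^2D$. Combining this with \eqref{eq:contr1}, \eqref{eq:contr2}, Claim \ref{claim:cut} and \eqref{eq:absorb}, we get
$$(1-C\rho)\big(D+Q_\mu(f)\big)\leq-\int_\Omega h_\xi U^2+C\rho\Big(\sigma+\int_\Omega|h_\xi|U^2\Big).$$
In cases (a) and (b), $\sigma=o(T)$ by \eqref{eq:sigma}. In case (a), $\int_\Omega U^2=o(T)$ as well, by \eqref{eq:U} with $\frac{n-2}{2}<s<\min(2,n-2)$. In case (b), $p-1=2$, so $\int_\Omega U^2=(1+o(1))T$, and $h_\xi=-\Gamma(\xi_0)+\omega$ uniformly on $\Omega$. This settles these two cases.

In case (c), \eqref{eq:LP} gives $h_\xi(x)=H(x)+O(|x|^3)$, where $H$ is a quadratic form whose mean on the unit sphere is $-\frac{c_n}{12n}|\Weyl_g(\xi)|_g^2=-\frac1{540}|\Weyl_g(\xi)|_g^2$. On $\Omega$, we thus have $h_\xi(x)=H(x-a)+O(\rho|x-a|^2+\rho^{-1}|a|^2)$. By Claim \ref{claim:absorb},
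$$-\int_\Omega h_\xi U^2=\frac{|\Weyl_g(\xi)|_g^2}{540}\,\sigma+O(\rho(D+\sigma))\quad\hbox{and}\quad\int_\Omega|h_\xi|U^2\leq C(D+\sigma).$$
Here $U_{1,0}=80^2(1+|x|^2)^{-4}$, so that
$$\frac\sigma T\to\frac{80^4\int_0^\infty t^{11}(1+t^2)^{-8}dt}{80^3\int_0^\infty t^{9}(1+t^2)^{-6}dt}=80\cdot\frac{1/84}{1/10}=\frac{200}{21}.$$
Since $\frac1{540}\cdot\frac{200}{21}=\frac{10}{567}$, the claim follows.
\end{proof}

\begin{claim}\label{claim:lower}
We have $D+Q_\mu(f)\geq(2u_0(\xi_0)+\omega)T$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:lower}]
Let $\varphi$ be as in \eqref{def:phi}. In Green's formula for $\varphi$, we bound $G$ from below by $\min(G,L)$, and we let $k\to\infty$ and then $L\to\infty$. By \eqref{eq:green}, this shows that $\varphi\geq u_0-o(1)$ uniformly on $M$. Since $f=0$ on $\{v'>0\}$, there is a number $\ell=u_0(\xi_0)+\omega>0$ such that $\varphi-f\geq\ell$ on that set.

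Let $\gamma$ be the Lipschitz function that equals $0$ where $d_g(\xi_0,\cdot)\leq\rho$, equals $\frac\pi2$ where $d_g(\xi_0,\cdot)\geq\sqrt\rho$, and is affine in $\ln d_g(\xi_0,\cdot)$ in between. Then $\Vert\nabla\gamma\Vert_n=\omega$. We read $Y:=(\varphi-f)\cos\gamma$ in the chart at $\xi$, and we put $Z:=\min(Y,\ell)$. The support of $Y$ has diameter $O(\sqrt\rho)$. So \eqref{eq:IMS}, H\"older's inequality and \eqref{eq:square} give
$$\int|\nabla Z|^2\leq\int|\nabla Y|^2\leq(1+\omega)\Vert Y\Vert_h^2\leq(1+\omega)\Vert\varphi-f\Vert_h^2\leq(1+\omega)Q_\mu(f).$$
Moreover $Z=\ell$ on $\{V>0\}$, so $\nabla Z\cdot\nabla V=0$ almost everywhere.

Let $\Phi\in\dot H^1(\rn)$ solve $\Delta\Phi=S\Vert V\Vert_p^{2-p}V^{p-1}$. The computation leading to \eqref{eq:square}, with the Sobolev inequality in place of local minimality, gives $\Vert\nabla(\Phi-V)\Vert_2^2\leq D$. Hence
$$D+\int|\nabla Z|^2\geq2\int\nabla(\Phi-V)\cdot\nabla Z=2\ell\,S\Vert V\Vert_p^{2-p}\int V^{p-1}.$$
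We saw in the proof of Theorem \ref{th:small}(i) that $\alpha\to1$ and $\Vert\nabla w\Vert_2\to0$. So $S\Vert V\Vert_p^{2-p}\to1$, and $\delta^{(n-2)/2}V(a+\delta\,\cdot)\to U_{1,0}$ in $L^p(\rn)$. Fatou's lemma then gives $\int V^{p-1}\geq(1+o(1))T$, and the claim follows.
\end{proof}

\end{document}
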